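\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumitem,hyperref}
\usepackage[all]{xy}
\title{Flows up to refinement of observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\hop}{\mathrm{ho}\mathbb{P}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\EFlow}{\mathbf{EFlow}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Seg}{\mathrm{Seg}}
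\newcommand{\Di}{\mathbf{D}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}
\DeclareMathOperator{\glob}{Glob}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\begin{abstract}
We classify the invariants of flows which are compatible with gluing and with the refinement of observation, with values in any cocomplete $\infty$-category. The first consequence is an Eilenberg--Steenrod theorem for directed homotopy: every homology theory of flows is the direct sum of a homology of the underlying homotopy type, a branching homology and a merging homology. The second one is a combinatorial model category, obtained by allowing a space of states, which inverts the T-homotopy equivalences and retains these three invariants. This is known to be impossible on the category of flows itself. The new model category is universal and, under a local connectivity hypothesis, its weak equivalences between flows are exactly the maps preserving the three invariants. Finally, we calculate the left Bousfield localization of the q-model structure of flows with respect to the refinement of observation.
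\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

A concurrent process can be described with more or fewer intermediate states, and an invariant of the process should not depend on this choice. Gaucher's flows \cite{model3} make this requirement precise. A \textit{flow} has a set of states and, between two states, a topological space of execution paths. Execution paths can be composed and there are no identities. The weak equivalences of the q-model structure of flows, called here \textit{q-equivalences}, are bijective on states. The refinement of observation is therefore a separate notion, called \textit{T-homotopy}. Its basic instance is the map $\phi:[1]\to[2]$ which cuts the directed segment in two. Three invariants have guided the theory. Two of them are the branching homology $H_*^-(X)$ and the merging homology $H_*^+(X)$ of \cite{exbranch}, which originate in the work of Goubault and Jensen \cite{GJ}. The third one is the underlying homotopy type $\|X\|$ of \cite{model2}. Their invariance under T-homotopy is proved in \cite[Corollary~11.3]{3eme} and \cite[Theorem~9.1]{4eme}.

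The homotopy theory behind these invariants has been missing. By \cite[Section~5]{nonexistence}, every model structure on the category of flows which inverts $\phi$ has a weak equivalence which fails to preserve $H^-_*$ or $H^+_*$. That paper attributes the failure to the cofibration $R:\{0,1\}\to\{0\}$ and suggests looking for another model among simplicial presheaves. A Whitehead theorem is proved without any model structure in \cite{hocont}; see the introduction of \cite{subdivision} for a recent account. The left Bousfield localization of flows by the T-homotopy equivalences exists thanks to the left properness theorem of \cite{leftproper}, but its description is left as an open problem in \cite{leftdet} and \cite{leftproper}. The model structure on directed spaces of \cite{vankampen} answers a different question, since its weak equivalences are detected by the fundamental category.

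We approach these problems by classifying all possible invariants. Let us call \textit{directed invariant} a functor from flows to a cocomplete $\infty$-category which inverts $\phi$ and the q-equivalences, and which preserves sums as well as pushouts along the q-cofibrations which do not identify states. Let $J$ be the flow with three states and exactly four execution paths $0\to m$, $m\to m$, $m\to 1$ and $0\to 1$. Let $J^-$, $J^+$ and $\one$ be its full subflows on $\{0,m\}$, $\{m,1\}$ and $\{m\}$. Let $[0]$ be the flow with one state and no execution path.

\begin{thmN} (Theorem~\ref{classification})
Giving a directed invariant is equivalent to giving a functor $F$ on the full subcategory of the four flows $[0]$, $J^-$, $J^+$, $\one$ such that the map $F(J^-)\sqcup_{F([0])}F(J^+)\to F(\one)$ is an equivalence.
\end{thmN}

In the stable case these data split into three independent pieces, which turn out to be the three known invariants. So there is no fourth one.

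\begin{thmN} (Theorem~\ref{ES})
Let $h_*$ be a homology theory of flows satisfying the axioms of exactness, homotopy, excision, additivity and dimension, and inverting $\phi$. There are abelian groups $G$, $G^-$, $G^+$ and a natural isomorphism
\[h_*(X)\cong H_*(\|X\|;G)\oplus H_*^-(X;G^-)\oplus H_*^+(X;G^+).\]
\end{thmN}

Theorem~\ref{stable} is the version without dimension axiom: the directed invariants with values in spectra form an $\infty$-category equivalent to that of triples of spectra. Analogues of the Eilenberg--Steenrod axioms are studied in \cite{DGG} for natural homology, which takes values in diagrams of abelian groups. We know of no earlier uniqueness theorem for directed homology.

The universal directed invariant has a concrete model. An \textit{extended flow} is a semicategory internal to simplicial sets, that is, a simplicial flow whose states are no longer required to form a set.

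\begin{thmN} (Theorem~\ref{model} and Theorem~\ref{whitehead})
Extended flows carry a left proper combinatorial model structure whose weak equivalences contain the q-equivalences and the T-homotopy equivalences, and preserve $\|-\|$, $H^-_*$ and $H^+_*$. Conversely, a map preserving these three invariants between flows whose nonempty homotopy branching and merging spaces are simply connected is a weak equivalence.
\end{thmN}

When the states are forced to form a set, most of this structure collapses, and the Bousfield localization can be calculated entirely. Let $M(X)$ be the quotient of $\pi_0(\P X)$ by the relations $x\sim x*y\sim y$.

\begin{thmN} (Theorem~\ref{bousfield})
A map of flows is a weak equivalence of the left Bousfield localization with respect to the refinement of observation if and only if it induces bijections on initial states, on final states and on $M(-)$, and weak homotopy equivalences on the homotopy branching spaces of the initial states and on the homotopy merging spaces of the final states.
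\end{thmN}

These results also show the limits of the method of gluing: no directed invariant detects whether a given final state is reachable from a given initial state (Remark~\ref{reach}). We do not claim that the weak equivalences of Theorem~\ref{model} between flows are exactly the dihomotopy equivalences of \cite{hocont}, and labelled flows are not treated.

\subsection*{Outline of the paper}
\begin{itemize}[leftmargin=*]
\item Section~\ref{sec:exc} proves that the functors compatible with gluing are the colimit-preserving functors on semi-Segal spaces \cite{Harpaz}. The technique of free resolutions comes from \cite{DK}; see \cite{Bergner} for a related comparison with a fixed set of objects.
\item Section~\ref{sec:ref} inverts $\phi$ and proves the classification theorem. The key fact is that $J$ is the homotopy colimit of all subdivisions of the directed segment. It is a two-sided analogue of the description of coherent idempotents in \cite[Section~4.4.5]{HTT}.
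\item Section~\ref{sec:three} locates the three known invariants in this classification.
\item Section~\ref{sec:hom} proves the two uniqueness theorems for homology.
\item Section~\ref{sec:model} constructs the model category, by adapting an argument of Horel \cite{Horel}, and proves its Whitehead theorem.
\item Section~\ref{sec:bous} calculates the left Bousfield localization of flows.
\end{itemize}

\subsection*{Notations and terminology}
Our references are \cite{Hirschhorn} for model categories and \cite{HTT} for $\infty$-categories.
\begin{itemize}[leftmargin=*]
\item $\Top$ is the category of $\Delta$-generated spaces, with internal hom $\mathbf{TOP}(-,-)$. Every such space is the sum of its path components.
\item $\Spc$ is the $\infty$-category of spaces. (Co)limits and fibres in an $\infty$-category are meant in the homotopical sense. $\C$ always denotes a cocomplete $\infty$-category.
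\item $\Delta[k]$ is the simplicial $k$-simplex and $|-|\dashv\Sing$ is the realization adjunction. $\Di^n$ is the $n$-disk and $\Sp^{n-1}$ its boundary, with $\Sp^{-1}=\varnothing$.
\item A poset is viewed as a flow with one execution path from $\alpha$ to $\beta$ when $\alpha<\beta$ and none otherwise. $\Dinj$ is the full subcategory of the flows $[n]=\{0<\dots<n\}$ for $n\geq 0$. Its maps are the increasing injections. Such a map is \textit{active} if it preserves both extremities. $\phi$ is the active map $[1]\to[2]$.
\item $\PP=\Fun(\Dinj^{op},\Spc)$. It contains the semisimplicial sets as a full subcategory. $\Delta^n\in\PP$ is represented by $[n]$. Its \textit{spine} is the union of the edges $\{i,i+1\}$.
\item Connected spaces are nonempty, and $\widetilde H_{-1}(\varnothing;G)=G$.
\end{itemize}

\section{Excisive functors}\label{sec:exc}

\begin{defn} \cite{model3}
A \textit{flow} $X$ is a small semicategory enriched over $\Top$. Its set of objects, or \textit{states}, is $X^0$. Its space of morphisms, or \textit{execution paths}, is $\P X=\bigsqcup_{\alpha,\beta}\P_{\alpha,\beta}X$. The composite of $x$ followed by $y$ is $x*y$. The category of flows is $\Flow$. A state is \textit{initial} if no execution path ends at it, \textit{final} if none starts from it, \textit{extremal} if it is initial or final, \textit{isolated} if it is both, and \textit{inner} if it is neither.
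\end{defn}

The flow $\glob(U)$ has two states $0,1$ and $\P\glob(U)=\P_{0,1}\glob(U)=U$. The q-model structure is combinatorial, with generating cofibrations $\glob(\Sp^{n-1})\subset\glob(\Di^n)$ for $n\geq 0$, $\varnothing\to\{0\}$ and $R:\{0,1\}\to\{0\}$. A map $f$ is a q-equivalence if it is bijective on states and $\P f$ is a weak homotopy equivalence. All flows are fibrant. We use three published facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The q-model structure is left proper \cite[Theorem~5.6]{leftproper}.
\item The functor $\P$ takes q-cofibrations to h-cofibrations, which are one-to-one, and it takes transfinite compositions of q-cofibrations to homotopy colimits \cite[Theorems~2.8, 5.4, 5.5 and the proof of Theorem~5.6]{leftproper}.
\item Let $Z^{\Delta[k]}$ be the flow with states $Z^0$ and path spaces $\mathbf{TOP}(|\Delta[k]|,\P_{\alpha,\beta}Z)$. The simplicial sets $\map(X,Z)=\Flow(X,Z^{\Delta[\bullet]})$ enrich $\Flow$, and they are the derived mapping spaces when $X$ is q-cofibrant \cite[Section~3]{realisation}.
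\end{enumerate}

\begin{defn}
A \textit{q-inclusion} is a q-cofibration which is one-to-one on states. A functor $F:\Flow\to\C$ is \textit{excisive} if it inverts the q-equivalences and preserves sums and pushouts along q-inclusions.
\end{defn}

There is no condition on the other map of the pushout. By (F1), a functor which inverts q-equivalences and preserves homotopy colimits is excisive. The converse is false: $X\mapsto X^0\in\Spc$ is excisive, but it does not preserve the pushout of $R$ along itself.

We need a particular cofibrant replacement. A \textit{simplicial flow} $W$ is a small semicategory enriched over simplicial sets. It has a semicategory $W_k$ in each degree $k$, and colimits are calculated degreewise. The adjunction $|-|\dashv\Sing$ extends to simplicial flows and flows. Given a flow $X$, let $\Gamma^0X=X^0$. Let $\Gamma^{n+1}X$ be obtained from $\Gamma^nX$ by attaching one cell for each commutative square from $\glob(\partial\Delta[n])\subset\glob(\Delta[n])$ to $\Gamma^nX\to\Sing X$. Let
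\[\Gamma X=\varinjlim\Gamma^nX,\qquad Q^nX=|\Gamma^nX|,\qquad QX=|\Gamma X|.\]

\begin{prop}\label{resolution}
The map $QX\to X$ is a natural q-cofibrant replacement. For each $k$, the semicategory $(\Gamma X)_k$ is free on a graph $G_kX$, naturally in $X$. If $A\to X$ is a q-inclusion, then $G_kA\to G_kX$ is one-to-one and $QA$ is a subcomplex of $QX$.
\end{prop}

\begin{proof}
In degree $k$, attaching $\glob(\Delta[n])$ freely adjoins one arrow for each $k$-simplex of $\Delta[n]$ outside $\partial\Delta[n]$. This gives the graphs, which are natural since maps of flows take cells to cells. It also shows that $\Gamma^nX$ and $\Gamma X$ agree in degrees less than $n$. Every map $\glob(\partial\Delta[n])\to\Gamma X$ therefore factors through $\Gamma^nX$, so $\Gamma X\to\Sing X$ is a trivial fibration on each path space. If $A\to X$ is a q-inclusion, then $\Sing A\to\Sing X$ is one-to-one by (F2). By induction on $n$, distinct cells of $\Gamma^nA$ go to distinct cells of $\Gamma^nX$ and $\Gamma^nA\to\Gamma^nX$ is one-to-one.
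\end{proof}

\begin{prop}\label{unique}
A natural transformation between excisive functors which is an equivalence on $[0]$ and $[1]$ is an equivalence.
\end{prop}

\begin{proof}
It is an equivalence on sets, which are sums of copies of $[0]$, and on $\glob(\Di^n)$, which is q-equivalent to $[1]$. By induction, it is an equivalence on $\glob(\Sp^n)=\glob(\Di^n)\sqcup_{\glob(\Sp^{n-1})}\glob(\Di^n)$, and then on $Q^nX$. It remains to see that an excisive functor $F$ preserves the colimit $QX=\varinjlim Q^nX$.

Let $S=X^0$. Let $\Flow_S$ be the category of flows with set of states $S$ and of maps which are the identity on $S$. It inherits a model structure, whose cofibrations are q-inclusions. Its pushouts are those of $\Flow$, and the sum of a family $(X_i)$ in $\Flow_S$ is the pushout of $\bigsqcup X_i\leftarrow\bigsqcup S\to S$. Hence $F$ induces a functor from the $\infty$-category of $\Flow_S$ to $\C_{F(S)/}$ which preserves pushouts and sums. It preserves all colimits by \cite[Proposition~4.4.2.7]{HTT}.
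\end{proof}

\begin{nota}
The \textit{nerve} $NX\in\PP$ of a flow is $[n]\mapsto\map([n],X)$. Thus $(NX)_0=X^0$ and $(NX)_n$ is the space of composable $n$-tuples of execution paths. Let $\Seg\subset\PP$ be the localization at the spine inclusions, with reflection $L_{\Seg}$. Its objects are the \textit{semi-Segal spaces}. Every nerve is a semi-Segal space.
\end{nota}

\begin{prop}\label{nerve}
The functor $N:\Flow\to\Seg$ is excisive.
\end{prop}

\begin{proof}
Let $G$ be a graph, viewed as a semisimplicial set of dimension at most one, and let $G^*$ be the free semicategory on $G$. We first prove that $L_{\Seg}G\simeq NG^*$. A $p$-simplex of $NG^*$ with $p\geq1$ is a path of $G$ of some length $n$ together with an active map $[p]\to[n]$. Filter $NG^*$ by the length. The first stage is $G$. For $n\geq 2$, the $n$-th stage is obtained from the preceding one by attaching one copy of $\Delta^n$ for each path of length $n$, along the union of the faces $\{0,\dots,n-1\}$ and $\{1,\dots,n\}$. The inclusion of this union is inverted by $L_{\Seg}$, because $Z_n\simeq Z_{n-1}\times_{Z_{n-2}}Z_{n-1}$ for $Z\in\Seg$. This proves the claim.

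It is clear that $N$ inverts q-equivalences and preserves sums. Let $Y=X\sqcup_AB$ where $A\to X$ is a q-inclusion, and let $W=\Gamma X\sqcup_{\Gamma A}\Gamma B$. The map $|W|\to Y$ is a q-equivalence by (F1) and Proposition~\ref{resolution}. For every simplicial flow $V$, one has naturally $N|V|\simeq\varinjlim_{k}N(V_k)$ in $\PP$. It therefore suffices to prove that $N$ takes the square defining $W_k$ to a pushout of $\Seg$. This square is freely generated by the pushout of graphs $G_kX\sqcup_{G_kA}G_kB$. The latter is taken along a monomorphism, so it is a pushout in $\PP$. We conclude by applying $L_{\Seg}$ and the claim.
\end{proof}

\begin{thm}\label{excisive}
Composition with $N$ is an equivalence from the $\infty$-category of colimit-preserving functors $\Seg\to\C$ to that of excisive functors $\Flow\to\C$.
\end{thm}

\begin{proof}
A functor $G:\Dinj\to\C$ extends uniquely to a colimit-preserving functor $\widehat G:\PP\to\C$, and the colimit-preserving functors on $\Seg$ are the $\widehat G$ which invert the spine inclusions \cite[Theorem~5.1.5.6 and Proposition~5.5.4.20]{HTT}. The flows $[n]$ are q-cofibrant. By (F3), $\Dinj$ is a full subcategory of the $\infty$-category of flows and $N$ is the restricted Yoneda functor. The left Kan extension of $G$ along this inclusion is $\widehat GN$. Hence $G\mapsto\widehat GN$ is fully faithful. If $\widehat G$ inverts the spine inclusions, then $\widehat GN$ is excisive by Proposition~\ref{nerve}.

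Conversely, let $F$ be excisive and let $G$ be its restriction to $\Dinj$. Since $[n]=[n-1]\sqcup_{[0]}[1]$, the functor $\widehat G$ inverts the spine inclusions. The counit $\widehat GN\to F$ is an equivalence by Proposition~\ref{unique}.
\end{proof}

\section{Refinement of observation}\label{sec:ref}

\begin{defn} \cite{3eme,subdivision}
A poset is \textit{bounded} if it has a least and a greatest element and they are distinct. A \textit{generating subdivision} is a q-cofibration between q-cofibrant flows which is a q-cofibrant replacement of a one-to-one increasing map of finite bounded posets preserving the two bounds. A \textit{T-homotopy equivalence} is a retract of a transfinite composition of pushouts of generating subdivisions.
\end{defn}

\begin{defn}
A \textit{directed invariant} is an excisive functor $\Flow\to\C$ which inverts $\phi$. They form an $\infty$-category $\Inv(\C)$. Let $\LL\subset\Seg$ be the full subcategory of those $Z$ for which the composition $\phi^*:Z_2\to Z_1$ is an equivalence. Let $L:\PP\to\LL$ be the reflection.
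\end{defn}

By Theorem~\ref{excisive}, the functor $LN:\Flow\to\LL$ is the universal directed invariant: $\Inv(\C)$ is equivalent to the $\infty$-category of colimit-preserving functors $\LL\to\C$. This section is devoted to calculating $\LL$. Let $\A\subset\PP$ be the full subcategory of the presheaves which invert all active maps. It is reflective and closed under colimits.

\begin{prop}\label{active}
An object $Z$ of $\PP$ belongs to $\LL$ if and only if $Z\in\A$ and $Z_2\to Z_1\times_{Z_0}Z_1$ is an equivalence.
\end{prop}

\begin{proof}
In a semi-Segal space, every inner face map is a base change of $\phi^*$. Hence $\LL\subset\A$. Conversely, let $Z\in\A$ and $n\geq 2$. The active map $[2]\to[n]$ with image $\{0,n-1,n\}$ identifies $Z_n\to Z_{n-1}\times_{Z_0}Z_1$ with $Z_2\to Z_1\times_{Z_0}Z_1$. The Segal conditions follow by induction on $n$.
\end{proof}

\begin{prop}\label{Thomotopy}
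Every directed invariant inverts the T-homotopy equivalences.
\end{prop}

\begin{proof}
It suffices to treat $LN$. Let $P$ be a finite bounded poset with bounds $0$ and $1$. Then $NP$ is the colimit in $\PP$ of the representable presheaves $Nc$, where $c$ runs over the poset of nonempty chains of $P$. The chains containing $0$ and $1$ form a cofinal subposet, since $c\mapsto c\cup\{0,1\}$ is left adjoint to the inclusion. This subposet has the least element $\{0,1\}$ and all its transition maps are active. Hence $L\Delta^1\to LNP$ is an equivalence. By the $2$-out-of-$3$ property, $LN$ inverts the generating subdivisions. They are q-inclusions, so $LN$ inverts their pushouts. By (F2), $N$ takes transfinite compositions of q-cofibrations to colimits, since finite products of spaces commute with filtered colimits. Finally, equivalences are closed under retracts.
\end{proof}

\begin{nota}
The flows $J$, $J^-$, $J^+$, $\one$ are those of the introduction. Note that $\one$ is the terminal flow and that $J^-$, $J^+$, $\one$ are retracts of $J$. Let $\E$ be the full subcategory of $\Flow$ on $[0],J^-,J^+,\one$, and let $\D$ be obtained by adding $J$. These five flows are identified with their nerves. For $Z\in\PP$, let $Z^\pm=\Map(J^\pm,Z)$ and $Z^m=\Map(\one,Z)$. The left-hand square below induces the right-hand one:
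\begin{equation}\label{square}
\vcenter{\xymatrix@C=3em{[0]\ar[r]^-{0\mapsto1}\ar[d]_-{0\mapsto0}&J^+\ar[d]\\J^-\ar[r]&\one}}
\qquad\qquad
\vcenter{\xymatrix@C=3em{Z^m\ar[r]\ar[d]&Z^+\ar[d]\\Z^-\ar[r]&Z_0.}}
\end{equation}
The inclusions $\one\subset J^\pm$ induce retractions $r^\pm:Z^\pm\to Z^m$ of the maps $Z^m\to Z^\pm$.
\end{nota}

\begin{prop}\label{J}
For $n\geq 1$, the map $\Delta^n\to J$ which takes $0$ to $0$, $n$ to $1$ and the other vertices to $m$ is the reflection of $\Delta^n$ in $\A$. The restricted Yoneda functor identifies $\A$ with $\Fun(\D^{op},\Spc)$. The same holds with $\D$ replaced by its full subcategory on $[0]$ and $J$.
\end{prop}

\begin{proof}
For $p\geq1$, $J$ has four $p$-simplices, determined by their first and last vertices. Hence $J\in\A$. Let $\mathcal I$ be the category of the $[n]$ with $n\geq 1$ and of the active maps. The maps of the statement form a cocone on $\mathcal I$. The fibre of $\varinjlim_{\mathcal I}(\Delta^n)_p\to J_p$ over a simplex $x$ is the classifying space of the category whose objects are the maps $\theta:[p]\to[n]$ lifting $x$ and whose maps are the active maps under $[p]$. This category has an initial object, namely the lift such that $[n]=\theta([p])\cup\{0,n\}$. Thus $J\simeq\varinjlim_{\mathcal I}\Delta^n$ in $\PP$. The reflection in $\A$ inverts all the maps of this diagram, and $\mathcal I$ has the initial object $[1]$. This proves the first assertion.

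It follows that $[0]$ and $J$ generate $\A$ under colimits. They corepresent $Z\mapsto Z_0$ and $Z\mapsto Z_1$, which preserve colimits. The functors corepresented by retracts of $J$ then preserve colimits too. The other assertions follow from \cite[Corollary~5.1.6.11]{HTT}.
\end{proof}

\begin{thm}\label{classification}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item The restricted Yoneda functor identifies $\LL$ with the $\infty$-category of functors $\E^{op}\to\Spc$ which take the left-hand square of \eqref{square} to a pullback. For $Z\in\LL$, the map $Z_1\simeq\Map(J,Z)\to Z^-\times_{Z^m}Z^+$ is an equivalence, the pullback being formed with $r^-$ and $r^+$.
\item Restriction identifies $\Inv(\C)$ with the $\infty$-category of functors $\E\to\C$ which take the left-hand square of \eqref{square} to a pushout.
\end{enumerate}
\end{thm}

\begin{proof}
Let $J\vee J$ be the semisimplicial set obtained by gluing the vertex $1$ of a first copy of $J$ to the vertex $0$ of a second one. It contains $J^+\vee J^-$. Let $J^-\cup J^+=J^-\sqcup_\one J^+$ be the union of semisimplicial subsets of $J$. These pushouts are taken along monomorphisms, so they are pushouts in $\PP$ and in $\A$. Consider the maps
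\[a:J^+\vee J^-\longrightarrow\one,\qquad b:J^-\cup J^+\subset J,\qquad c:J\vee J\longrightarrow J^-\cup J^+,\]
where $c$ retracts the first copy of $J$ onto $J^-$ and the second one onto $J^+$. By Proposition~\ref{J}, $bc$ is the reflection in $\A$ of the spine inclusion of $\Delta^2$. By Proposition~\ref{active}, $\LL$ is the localization of $\A$ at $bc$. We make two observations.
\begin{itemize}[leftmargin=*]
\item The map $a$ is a retract of $bc$, by means of the retractions $J\vee J\to J^+\vee J^-$ and $J\to\one$.
\item The map $c(b\vee b):(J^-\cup J^+)\vee(J^-\cup J^+)\to J^-\cup J^+$ collapses the middle part $J^+\vee J^-$ to $\one$. It is therefore a pushout of $a$.
\end{itemize}
A reflective localization of $\A$ which inverts $a$ and $b$ inverts $b\vee b$ and $c(b\vee b)$, hence $c$ and $bc$. Conversely, one which inverts $bc$ inverts $a$, hence $c(b\vee b)$. Then $c$ acquires a left inverse and a right inverse, so $c$ and $b$ are inverted. Thus $\LL$ is the localization of $\A$ at $a$ and $b$.

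An object $Z\in\A$ is $b$-local if and only if $Z_1\to Z^-\times_{Z^m}Z^+$ is an equivalence. View $Z$ as a presheaf on $\D$. Every map from an object of $\E$ to $J$ factors through $J^-$ or $J^+$, so $b$ restricts to an isomorphism of presheaves on $\E$. The value at $J$ of the right Kan extension of $Z|_\E$ is therefore $\Map(J|_\E,Z|_\E)\simeq Z^-\times_{Z^m}Z^+$. So the $b$-local objects are the right Kan extensions, and they form an $\infty$-category equivalent to $\Fun(\E^{op},\Spc)$. Being $a$-local means that the right-hand square of \eqref{square} is a pullback. This proves (1).

By (1), $\LL$ is the localization of $\Fun(\E^{op},\Spc)$ which forces the left-hand square of \eqref{square} to become a pushout, and $LN|_\E$ is the Yoneda embedding followed by the reflection. Assertion (2) follows from the universal properties of presheaves and of localizations.
\end{proof}

\begin{rem}\label{reach}
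Let $X$ be the poset generated by $0<\alpha<1$, $0<\beta<1$, $u<\alpha$ and $\beta<v$. Let $Y$ be obtained by adding the relation $\alpha<\beta$. The map $X\to Y$ is the pushout, along a q-inclusion, of the map from the square $\{0,\alpha,\beta,1\}$ to the chain $0<\alpha<\beta<1$. By Proposition~\ref{Thomotopy}, every directed invariant inverts it. Yet the final state $v$ is reachable from the initial state $u$ in $Y$ and not in $X$. The order-reflecting subdivisions do preserve path spaces \cite{chain}, but restricting to them does not help here, since $\phi$ is one of them.
\end{rem}

\section{The three invariants}\label{sec:three}

The \textit{branching space} $\P^-X$ and the \textit{merging space} $\P^+X$ are the quotients of $\P X$ by $x*y=x$ and by $x*y=y$ respectively. They map to $X^0$ by the source and by the target, with fibres $\P^\pm_\alpha X$. Both are left Quillen functors \cite{exbranch}. Their derived functors are the \textit{homotopy branching and merging spaces}. We extend them to $\PP$.

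\begin{defn}
Let $K\in\PP$, and let $\star$ denote the ordinal sum. Let
\[\|K\|=\varinjlim_{[k]}K([k]),\qquad\hop^-K=\varinjlim_{[k]}K([0]\star[k]),\qquad\hop^+K=\varinjlim_{[k]}K([k]\star[0]),\]
the colimits being taken over $\Dinj^{op}$. The term $k=0$ and the additional vertex give natural maps $K_1\to\hop^\pm K\to K_0$. Let $\Cone^\pm K$ be the pointed space $K_0\sqcup_{\hop^\pm K}*$, and let $H_*^\pm(K;G)=\widetilde H_*(\Cone^\pm K;G)$. When $K=NX$, the letter $N$ is omitted.
\end{defn}

\begin{prop}\label{three}
The functors $\|-\|$, $\Cone^-$ and $\Cone^+$ invert the maps inverted by $L$ and define directed invariants, the last two with values in pointed spaces. For a q-cofibrant flow $X$, there is a natural equivalence $\hop^\pm X\simeq\P^\pm X$ under $\P X$ and over $X^0$.
\end{prop}

\begin{proof}
The functors $\|-\|$, $\hop^\pm$, $(-)_0$ and $\Cone^\pm$ preserve colimits on $\PP$. The space $\|\Delta^n\|$ is contractible. The fibre of $\hop^-\Delta^n$ over a vertex $i<n$ is $\|\Delta^{n-i-1}\|$, and it is empty over $n$. So $\hop^-\Delta^n\to(\Delta^n)_0$ is the inclusion $\{0,\dots,n-1\}\subset\{0,\dots,n\}$. Consequently $\|-\|$, $\hop^-$ and $(-)_0$ invert the spine inclusions, and $\|-\|$ and $\Cone^-$ invert $\phi$. This proves the first assertion, and also that $\hop^-N$ is excisive.

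The maps which take $(x_0,\dots,x_k)$ to the class of $x_0$ form a cocone. They induce a natural map $\hop^-X\to\P^-X$. The map of excisive functors $\hop^-QX\to\P^-QX$ is an equivalence on $[0]$ and $[1]$. It is an equivalence by Proposition~\ref{unique}. The merging case is symmetric.
\end{proof}

Thus $H^\pm_*(X)$ is the homology of the singular complex of the homotopy branching or merging space augmented over $\mathbb{Z}X^0$, which is the definition of \cite{exbranch}. One has
\begin{equation}\label{sum}
H_n^\pm(X;G)\cong\bigoplus_{\alpha\in X^0}\widetilde H_{n-1}(\hop^\pm_\alpha X;G).
\end{equation}
In particular, $H_0^-(X)$ is free on the final states and $H_0^+(X)$ on the initial states.

\begin{rem}
The space $\|X\|$ is the underlying homotopy type of \cite{model2,mdtop}. The latter is the underlying space of a cellular multipointed $d$-space corresponding to $X$, and it is a functor to $\Spc$ by the Quillen equivalences of \cite{Moore1,Moore2}. These equivalences preserve sets of states and globes. A pushout along a q-inclusion is thus represented by a pushout along a relative cell complex which does not use $R$, and such a map is a relative cell complex on underlying spaces. So this functor is excisive. Its values on $\Dinj$ are contractible, hence it is $\|-\|$ by Theorem~\ref{excisive}.
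\end{rem}

\begin{prop}\label{localvalues}
For $Z\in\A$, there are natural equivalences $\hop^\pm Z\simeq Z^\pm$ under $Z_1$ and over $Z_0$, and $\|Z\|$ is naturally the pushout of
\[Z_0\longleftarrow Z^-\sqcup_{Z^m}Z^+\xrightarrow{\ (r^-,r^+)\ }Z^m.\]
\end{prop}

\begin{proof}
All these functors of $Z$ preserve colimits. By Proposition~\ref{J}, it suffices to compare them on the full subcategory on $[0]$ and $J$. The space $\|J\|\simeq\|\Delta^1\|$ is contractible, and so is its retract $\|J^+\|$. The fibre of $\hop^-J$ is $\|J^+\|$ over $0$ and over $m$, and it is empty over $1$. Hence $\hop^-$ and $(-)^-$ are the same subfunctor of $(-)_0$, with values $\varnothing$ on $[0]$ and $\{0,m\}$ on $J$. A lift of the source map $(-)_1\to(-)_0$ to a subfunctor is unique, so the identification is compatible with the maps from $(-)_1$. The merging case is symmetric.

On $J$, the left-hand map of the statement is the bijection $\{0,m\}\cup\{m,1\}\to J_0$, and $J^m$ is a point. On $[0]$, the two spaces on the right are empty. The pushout is thus the terminal functor on this subcategory, as is $\|-\|$.
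\end{proof}

\section{Homology theories of flows}\label{sec:hom}

For an object $G$ of a stable $\C$, we write $U\otimes G$ for its tensor with a space $U$, and $U\wedge G$ for its tensor with a pointed space.

\begin{thm}\label{stable}
Suppose that $\C$ is stable. The functor $\Psi:\C^3\to\Inv(\C)$ defined by
\[\Psi(G,G^-,G^+)(X)=(\|X\|\otimes G)\oplus(\Cone^-X\wedge G^-)\oplus(\Cone^+X\wedge G^+)\]
is an equivalence of $\infty$-categories.
\end{thm}

\begin{proof}
It is well defined by Proposition~\ref{three}. Let $\E'\subset\E$ be the full subcategory on $J^-$, $J^+$ and $\one$. The flow $\one$ is a zero object of $\E'$, and the only nonzero maps are the identities of $J^-$ and $J^+$. On $\E'$, the functor $\E([0],-)$ is the pushout of the monomorphisms $\E(J^-,-)\leftarrow\E(\one,-)\to\E(J^+,-)$. Hence a functor $\E\to\C$ is the right Kan extension of its restriction to $\E'$ if and only if it takes the left-hand square of \eqref{square} to a pullback. In $\C$, pullback squares and pushout squares coincide. By Theorem~\ref{classification}, restriction is therefore an equivalence $\Inv(\C)\simeq\Fun(\E',\C)$.

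By Proposition~\ref{localvalues}, the restrictions to $\E'$ of $\|-\|$, $\Cone^-$ and $\Cone^+$ are $\E'(\one,-)$, $\E'(J^+,-)$ and $\E'(J^-,-)$, the last two being pointed by the zero map. By the Yoneda lemma, $\Psi$ has the right adjoint
\[F\longmapsto\Big(F(\one),\ \mathrm{fib}\big(F(J^+)\to F(\one)\big),\ \mathrm{fib}\big(F(J^-)\to F(\one)\big)\Big).\]
This functor is conservative. The values of $\Psi(G,G^-,G^+)$ on $\one$, $J^+$ and $J^-$ are $G$, $G\oplus G^-$ and $G\oplus G^+$, so the unit is an equivalence. Hence $\Psi$ is an equivalence.
\end{proof}

Since a homology isomorphism of spaces is a stable equivalence, we obtain:

\begin{cor}
A map of flows is inverted by all directed invariants with values in spectra if and only if it induces isomorphisms on $H_*(\|-\|;\mathbb Z)$, $H^-_*$ and $H^+_*$.
\end{cor}

We now turn to the classical form of the axioms, in which no coherence is assumed.

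\begin{defn}
A \textit{homology theory of flows} consists of functors $h_n(X,A)$, for $n\in\mathbb Z$, from q-inclusions $A\to X$ between q-cofibrant flows to abelian groups, and of natural maps $h_n(X,A)\to h_{n-1}(A):=h_{n-1}(A,\varnothing)$, subject to the following axioms.
\begin{itemize}[leftmargin=*]
\item Exactness: the long sequence of a pair is exact.
\item Homotopy: q-equivalences induce isomorphisms.
\item Excision: $h_*(X,A)\cong h_*(X\sqcup_AB,B)$ for every map $A\to B$ of q-cofibrant flows.
\item Additivity: $h_*$ takes sums to direct sums.
\item Dimension: $h_n([0])=0$ for $n\neq0$.
\item Refinement: $\phi$ induces an isomorphism $h_*([1])\cong h_*([2])$.
\end{itemize}
\end{defn}

\begin{prop}\label{cell}
For such a theory, $h_n([1],\{0,1\})=0$ for $n\neq1$.
\end{prop}

\begin{proof}
An active map $[k]\to[k+1]$ is a pushout of $\phi$ along the inclusion of an edge of the spine. By excision and the five lemma, $h_*$ inverts all active maps. Fix $n$ and identify all the groups $h_n([k])$, for $k\geq1$, with $H=h_n([1])$ by the active maps. Every edge $\{i<i'\}\subset[k]$ factors through the active map $\{0,i,i',k\}\subset[k]$. So the endomorphism of $H$ induced by a map $[j]\to[k]$ with $j\geq 1$ depends only on which extremities it preserves. Call it $\lambda$ if only the first one is preserved, and $\rho$ if only the last one is. Then $\lambda$ and $\rho$ are commuting idempotents, and $\lambda\rho$ is induced by the maps preserving neither.

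Let $s,t:h_n([0])\to H$ be induced by the two states of $[1]$. The Mayer--Vietoris sequence of $[2]=[1]\sqcup_{[0]}[1]$ is
\[h_n([0])\xrightarrow{(t,-s)}H\oplus H\xrightarrow{(\lambda,\rho)}H\xrightarrow{\ \delta\ }h_{n-1}([0]).\]
Let $\delta'$ be the connecting map for $[4]=[2]\sqcup_{[0]}[2]$. Naturality for the maps $[2]\to[4]$ with images $\{0,2,4\}$ and $\{1,2,3\}$ gives $\delta=\delta'$ and $\delta=\delta'\lambda\rho$. Since $\delta\lambda=0$, we obtain $\delta=0$.

If $n\neq0$, then $(\lambda,\rho)$ is one-to-one. The idempotents $\lambda$ and $\rho$ are then identities, so $(x,-x)$ is in the kernel for all $x$, and $H=0$. If $n=0$, the pairs $(x-\lambda x,0)$ and $(\rho x,-\lambda x)$ are in the kernel of $(\lambda,\rho)$. Hence $x-\lambda x$ is in the image of $t$ and $\lambda x$ is in the image of $s$. So $h_0(\{0,1\})\to h_0([1])$ is onto. The exact sequence of the pair concludes the proof.
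\end{proof}

\begin{thm}\label{ES}
For every homology theory of flows $h_*$, there are abelian groups $G$, $G^-$, $G^+$ and an isomorphism, natural in the q-cofibrant flow $X$,
\[h_*(X)\cong H_*(\|X\|;G)\oplus H_*^-(X;G^-)\oplus H_*^+(X;G^+).\]
Every triple of abelian groups arises in this way.
\end{thm}

\begin{proof}
The functor $(U,U')\mapsto h_*(\glob(U),\glob(U'))$ is a generalized homology theory of CW-pairs. By Proposition~\ref{cell} and the suspension isomorphism, $h_*(\glob(\Di^{n-1}),\glob(\Sp^{n-2}))$ is concentrated in degree $n$.

Let $Y=\varinjlim Y^{n}$ be a flow such that $Y^0$ is its set of states and $Y^{n}$ is obtained from $Y^{n-1}$ by attaching cells $\glob(\Di^{n-1})$. Put $Y^{-1}=\varnothing$. By excision, additivity and the dimension axiom, $h_*(Y^n,Y^{n-1})$ is concentrated in degree $n$, and it is a direct sum indexed by the cells. The functor $h_*(-,Y^0)$ takes sums of cofibrant objects of $\Flow_{Y^0}$ to direct sums, by excision and additivity. Milnor's telescope argument \cite{Milnor}, carried out in $\Flow_{Y^0}$, then gives $h_*(Y)\cong\varinjlim h_*(Y^n)$. As in the usual calculation of cellular homology, the complex $C_n(Y)=h_n(Y^n,Y^{n-1})$ has homology $h_*(Y)$, naturally for filtration-preserving maps.

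Let $F(X)=C_*(QX)$, regarded as an object of the derived $\infty$-category of $\mathbb Z$. It is a functor of $X$ whose homology is $h_*(QX)$. So $F$ inverts $\phi$ and the q-equivalences, and it preserves sums. Let $A\to X$ be a q-inclusion, let $A\to B$ be any map, and let $Y=QX\sqcup_{QA}QB$. By Proposition~\ref{resolution}, the cells of $Y$ are those of $QB$ and those of $QX$ outside $QA$. Hence $C_*(Y)$ is the pushout of $F(X)\leftarrow F(A)\to F(B)$, and the left-hand map is one-to-one. The map $Y\to Q(X\sqcup_AB)$ preserves the filtrations and is a q-equivalence by (F1). So $F$ preserves this pushout.

Thus $F$ is a directed invariant, and $F\simeq\Psi(G,G^-,G^+)$ for three complexes by Theorem~\ref{stable}. Their sum is $F([0])$, so their homology is concentrated in degree $0$. Taking homology gives the isomorphism. Conversely, given three abelian groups, the homology of the cofibres of $\Psi(G,G^-,G^+)$ satisfies the axioms.
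\end{proof}

\section{A model category}\label{sec:model}

\begin{defn}
An \textit{extended flow} is a semicategory internal to simplicial sets or, equivalently, a simplicial object of the category of small semicategories. They form a locally finitely presentable category $\EFlow$. The nerve $NW$ is the diagram $\Dinj^{op}\to\mathbf{sSet}$ of states and of composable tuples. It represents an object of $\PP$, by means of which $\|W\|$ and $H^\pm_*(W)$ are defined. A flow $X$ is viewed as the extended flow $\Sing X$.
\end{defn}

\begin{thm}\label{model}
There is a left proper combinatorial model structure on $\EFlow$ whose weak equivalences are the maps inverted by $LN$. Its underlying $\infty$-category is $\LL$, and $\Sing:\Flow\to\EFlow$ presents the universal directed invariant. The q-equivalences and the T-homotopy equivalences are weak equivalences. Every weak equivalence induces an equivalence on $\|-\|$ and isomorphisms on $H^-_*$ and $H^+_*$.
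\end{thm}

\begin{proof}
We follow the method used for internal categories in \cite[Section~5]{Horel}. The nerve preserves filtered colimits and has a left adjoint $\tau$. For a simplicial set $U$, one has $\tau(U\times\Delta^n)=U\times[n]$, whose nerve is $U\times\Delta^n$. Let $U\subset U'$ be an inclusion of simplicial sets. In degree $k$, a pushout $W\sqcup_{U\times[n]}U'\times[n]$ is the sum of $W_k$ and of copies of $[n]$ indexed by $U'_k\setminus U_k$. Since the nerve preserves sums, it preserves this pushout.

It follows that the projective model structure on diagrams $\Dinj^{op}\to\mathbf{sSet}$ transfers to $\EFlow$ \cite[Theorem~11.3.2]{Hirschhorn}. It follows as well that $N$ takes relative cell complexes to relative cell complexes and preserves pushouts along them, so the transferred structure is left proper. The unit $K\to N\tau K$ is an isomorphism on cell complexes and $N$ creates the weak equivalences. Hence $\tau\dashv N$ is a Quillen equivalence, and the transferred structure presents $\PP$. Take its left Bousfield localization \cite[Theorem~4.7]{Barwick} at maps representing $\phi$ and the spine inclusions. The result is left proper and combinatorial, and it presents $\LL$. The remaining assertions are Theorem~\ref{excisive}, Proposition~\ref{Thomotopy} and Proposition~\ref{three}.
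\end{proof}

The rest of the section proves a converse of the last assertion.

\begin{prop}\label{cones}
Let $X$ be a flow and let $Z=LNX$. Then $Z_0\simeq Z^\pm\sqcup_{\hop^\pm X}X^0$, naturally in $X$.
\end{prop}

\begin{proof}
Consider the maps $K\to K'$ of $\PP$ such that $\hop^\pm K'\sqcup_{\hop^\pm K}K_0\to K'_0$ is an equivalence. This class is closed under pushouts, under composition and under colimits of arrows. It contains the spine inclusions and $\phi$ by the calculation of $\hop^\pm\Delta^n$. The unit $K\to LK$ belongs to the smallest class with these properties, as one sees by factoring the map from $K$ to the terminal object with \cite[Proposition~5.5.5.7]{HTT}. We conclude with Proposition~\ref{localvalues}.
\end{proof}

\begin{defn}
A flow $X$ is \textit{simple} if the spaces $\hop^\pm_\alpha X$ are connected for every inner state $\alpha$, and are empty or simply connected for every extremal state $\alpha$.
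\end{defn}

\begin{prop}\label{simple}
Let $X$ be a simple flow and let $Z=LNX$.
\begin{enumerate}[leftmargin=*]
\item The component of $Z_0$ of an extremal state $\alpha$ is contractible and contains no other state. The part $Z^\pm_\alpha$ of $Z^\pm$ above it is equivalent to $\hop^\pm_\alpha X$.
\item Let $\mathring Z_0$ be the union of the other components and let $\mathring Z^\pm$ be the parts above it. The maps $Z^m\to\mathring Z^\pm\to\mathring Z_0$ induce equivalences of fundamental groupoids. So does the map from $Z^m$ to the complement of the isolated states in $\|Z\|$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{cones}, $Z_0$ is obtained from $Z^\pm$ by attaching a cone on $\hop^\pm_\alpha X$ for each state $\alpha$, the cone on the empty space being a point. Let $\alpha$ be initial. Using $Z^+$, we see that $\alpha$ is a component by itself and that $Z^+_\alpha$ is empty. The case of final states is symmetric, which settles the isolated states. If $\alpha$ is initial and not final, we see using $Z^-$ that the mapping cone of $\hop^-_\alpha X\to Z^-_\alpha$ is contractible. The source is simply connected, hence so is the target by the van Kampen theorem. Being a homology isomorphism, the map is an equivalence. This proves (1).

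The space $\mathring Z_0$ is obtained from $\mathring Z^\pm$ by attaching cones on connected spaces, so the maps $\mathring Z^\pm\to\mathring Z_0$ have connected fibres. By (1) and Theorem~\ref{classification}, $Z^m\simeq\mathring Z^-\times_{\mathring Z_0}\mathring Z^+$. So the maps $Z^m\to\mathring Z^\pm$ have connected fibres. Since they have retractions, they are bijective on $\pi_0$ and $\pi_1$. Let $x\in\pi_1\mathring Z^-$ have trivial image in $\pi_1\mathring Z_0$. The pair $(x,1)$ lifts to an element of $\pi_1Z^m$ whose image in $\pi_1\mathring Z^+$ is trivial. This element is trivial, hence so is $x$. So $\mathring Z^-\to\mathring Z_0$ is bijective on $\pi_0$ and $\pi_1$, and so is $\mathring Z^+\to\mathring Z_0$.

By the van Kampen theorem, the pushout of $\mathring Z_0\leftarrow\mathring Z^-\sqcup_{Z^m}\mathring Z^+\to Z^m$ has the fundamental groupoid of $Z^m$. By Proposition~\ref{localvalues}, $\|Z\|$ is obtained from it by adding the isolated states and by attaching cones on simply connected spaces.
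\end{proof}

\begin{thm}\label{whitehead}
A map $f:X\to Y$ between simple flows is a weak equivalence of $\EFlow$ if and only if $\|f\|$ is an equivalence and $H^-_*(f)$ and $H^+_*(f)$ are isomorphisms.
\end{thm}

\begin{proof}
The condition is necessary by Theorem~\ref{model}. Assume it, and write $g:Z\to Z'$ for $LNf$.

1) The isomorphisms $H_0^\pm(f)$ show that $f$ restricts to bijections on initial states and on final states. A state with an initial image is initial, and likewise for final states. So the preimage of an extremal state is a single extremal state. By \eqref{sum}, for each state $\beta$ of $Y$, the map
\begin{equation}\label{statewise}
\bigoplus_{f(\alpha)=\beta}\widetilde H_*(\hop^\pm_\alpha X)\longrightarrow\widetilde H_*(\hop^\pm_\beta Y)
\end{equation}
is an isomorphism. For $\beta$ extremal, the two spaces are both empty or both simply connected, hence equivalent. By Proposition~\ref{simple}, $g$ is an equivalence above the extremal states. Since $\|g\|\simeq\|f\|$, the same proposition shows that $g$ induces equivalences on the fundamental groupoids of $Z^m$, $\mathring Z^\pm$ and $\mathring Z_0$.

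2) Fix a base point of $Z^m$. Let $F^m$, $F^\pm$ and $F_0$ be the fibres of $g$ over its images. They are connected, they form a pullback square, and $F^m\to F^+$ has a retraction. By Theorem~\ref{classification}, it suffices to prove that they are contractible.

Let $\pi$ be the fundamental group of $\|Z'\|$ at the base point. Consider the local system on $\|Z'\|$ equal to $\mathbb Z[\pi]$ on the base component and to zero elsewhere. Let $W$ be one of the spaces $Z^m$, $Z^\pm$, $Z_0$, $Z^-\sqcup_{Z^m}Z^+$, $\|Z\|$, and let $W'$ be the corresponding space for $Z'$. Write $K_*(W)$ for the relative homology of $W\to W'$ with coefficients pulled back from this local system.

By Proposition~\ref{cones}, the relative homology of $Z^\pm\to Z_0$ with these coefficients is that of $\hop^\pm X\to X^0$, and likewise for $Z'$ and $Y$. There, the coefficients are free abelian groups pulled back from the set $Y^0$. So \eqref{statewise} implies that $g$ induces an isomorphism on these groups. Equivalently, the maps
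\begin{equation}\label{relative}
K_*(Z^-)\longrightarrow K_*(Z_0)\longleftarrow K_*(Z^+)
\end{equation}
are isomorphisms.

3) Suppose that the four fibres are $(n-1)$-connected, with $n\geq1$. Apply the relative Hurewicz theorem to the universal covers of the base components. For the four spaces $Z^m$, $Z^\pm$, $Z_0$, it shows that $K_i$ vanishes for $i\leq n$ and that $K_{n+1}$ is naturally the $n$-th homotopy group of the fibre. The homotopy exact sequence of the pullback square of fibres then gives the exact sequence
\begin{equation}\label{ses}
0\to K_{n+1}(Z^m)\to K_{n+1}(Z^-)\oplus K_{n+1}(Z^+)\to K_{n+1}(Z_0)\to0,
\end{equation}
where the injectivity comes from the retraction and the surjectivity from the connectivity of $F^m$. By Mayer--Vietoris, $K_i(Z^-\sqcup_{Z^m}Z^+)\to K_i(Z_0)$ is an isomorphism for $i\leq n+1$. By Mayer--Vietoris for the pushout of Proposition~\ref{localvalues}, we deduce that $K_{n+1}(Z^m)\cong K_{n+1}(\|Z\|)$. This group is zero since $\|g\|$ is an equivalence. So the surjection of \eqref{ses} is an isomorphism. By \eqref{relative}, its restriction to each summand is an isomorphism as well. Hence all the groups of \eqref{ses} vanish, and the four fibres are $n$-connected. By induction on $n$, they are contractible.
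\end{proof}

\section{The left Bousfield localization of flows}\label{sec:bous}

Let $\mathbf L\Flow$ be the left Bousfield localization of the q-model structure at a representative set of generating subdivisions. It exists by (F1) and \cite[Theorem~4.7]{Barwick}. Its fibrant objects are called \textit{local flows}.

\begin{prop}
A flow $Z$ is local if and only if $NZ\in\LL$, that is, if and only if the composition $\P Z\times_{Z^0}\P Z\to\P Z$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
The condition is locality with respect to $\phi$. If it holds, then $\map(Q-,Z)$ is a directed invariant with values in $\Spc^{op}$, and Proposition~\ref{Thomotopy} applies.
\end{proof}

\begin{defn}
A \textit{profile} $D=(S,M,B^-,B^+)$ consists of two sets $S$, $M$ and of two continuous maps $B^\pm\to S\times M$ whose images in $S$ are disjoint. Let $\overline B{}^\pm=B^\pm\sqcup M$. It maps to $(S\sqcup M)\times M$, by the diagonal on the summand $M$. The flow $\langle D\rangle$ has the set of states $S\sqcup M$ and the path space $\overline B{}^-\times_M\overline B{}^+$. The source and the target of $(u,v)$ are the images of $u$ and $v$ in $S\sqcup M$, and $(u,v)*(u',v')=(u,v')$.
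\end{defn}

The paths $(u,v)$ and $(u',v')$ are composable exactly when $v=u'\in M$. So the composition is well defined and it is a homeomorphism. In particular, $\langle D\rangle$ is local.

Recall that $M(X)$ is the quotient of $\pi_0(\P X)$ by $x\sim x*y\sim y$. All execution paths starting or ending at an inner state $\alpha$ have the same class, denoted by $[\alpha]\in M(X)$.

\begin{defn}
The profile $D(X)$ of a flow $X$ consists of the set $S(X)$ of extremal states, of $M(X)$, and of the spaces $B^\pm(X)=\bigsqcup_{\alpha\in S(X)}\P^\pm_\alpha X$. Let $\Lambda X=\langle D(X)\rangle$. The map $\eta_X:X\to\Lambda X$ fixes the extremal states and takes an inner state $\alpha$ to $[\alpha]$. On paths, it is given by the two maps $\P X\to\P^\pm X\to\overline B{}^\pm(X)$, which collapse $\P^\pm_\alpha X$ to $[\alpha]$ when $\alpha$ is inner.
\end{defn}

\begin{prop}\label{profile}
A map $X\to\langle D\rangle$ is the same as a pair of set maps $\sigma:S(X)\to S\sqcup M$ and $\mu:M(X)\to M$ together with two continuous maps $B^\pm(X)\to\overline B{}^\pm$ over $\sigma\times\mu$. The map $\eta_X$ induces an isomorphism $\map(\Lambda X,\langle D\rangle)\cong\map(X,\langle D\rangle)$. In particular, $\Lambda$ is a functor and $\eta$ is natural.
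\end{prop}

\begin{proof}
By the formula for the composition, a map $X\to\langle D\rangle$ consists of a set map $g:X^0\to S\sqcup M$ and of two maps $g^\pm:\P^\pm X\to\overline B{}^\pm$ over $g$ which induce the same map $\P X\to M$. The latter then factors through a map $\mu:M(X)\to M$. If $\alpha$ is inner, then so is $g(\alpha)$, hence $g(\alpha)\in M$. This forces $g(\alpha)=\mu([\alpha])$, and $g^\pm$ is constant with this value on $\P^\pm_\alpha X$. Conversely, these formulas extend any data as in the statement to a map of flows.

The inner states of $\langle D\rangle$ are the elements of $M$. Every path above $w\in M$ factors as $(u,v)=(u,w)*(w,v)$. This gives $M(\langle D\rangle)=M$ and $\P^\pm\langle D\rangle\cong\overline B{}^\pm$. So $\eta_X$ induces an isomorphism of profiles, hence a bijection on maps to $\langle D\rangle$. The same holds in every simplicial degree, because $\langle D\rangle^{\Delta[k]}$ is the flow of the profile with spaces $\mathbf{TOP}(|\Delta[k]|,B^\pm)$.
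\end{proof}

\begin{prop}\label{localflow}
If $Z$ is a q-cofibrant local flow, then $\eta_Z$ is a q-equivalence.
\end{prop}

\begin{proof}
Identify $Z$ with its nerve. By Proposition~\ref{three} and Proposition~\ref{localvalues}, $Z^\pm\simeq\P^\pm Z$ under $\P Z$ and over the set $Z^0$. By Theorem~\ref{classification}, the fibre of $Z^m$ over a state $\alpha$ is $Z^-_\alpha\times Z^+_\alpha$. It is empty if $\alpha$ is extremal. If $\alpha$ is inner, both factors are nonempty. Both projections are one-to-one on $\pi_0$ and on homotopy groups, because the maps $Z^m\to Z^\pm$ have retractions. So both factors are contractible. Thus $Z^m$ is the set $I$ of inner states, and $\P Z\simeq Z^-\times_IZ^+$ by Theorem~\ref{classification}.

By definition, $M(Z)$ is the pushout of sets $\pi_0\P^-Z\leftarrow\pi_0\P Z\to\pi_0\P^+Z$. Above each element of $I$, it is the pushout of the two projections of a product of two nonempty sets, which is a point. Hence $\alpha\mapsto[\alpha]$ is a bijection $I\cong M(Z)$, and $\eta_Z$ is bijective on states. On paths, it is the equivalence $\P Z\simeq Z^-\times_IZ^+$ followed by the collapse of the contractible spaces $Z^\pm_\alpha$ for $\alpha\in I$.
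\end{proof}

\begin{thm}\label{bousfield}
For a map of flows $f:X\to Y$, the following conditions are equivalent.
\begin{enumerate}[leftmargin=*]
\item $f$ is a weak equivalence of $\mathbf L\Flow$.
\item $\Lambda Qf$ is a q-equivalence.
\item $f$ restricts to bijections on initial states and on final states, it induces a bijection $M(X)\cong M(Y)$, and it induces equivalences $\hop^-_\alpha X\simeq\hop^-_{f(\alpha)}Y$ for $\alpha$ initial and $\hop^+_\alpha X\simeq\hop^+_{f(\alpha)}Y$ for $\alpha$ final.
\end{enumerate}
Moreover, $\eta:QX\to\Lambda QX$ is a weak equivalence of $\mathbf L\Flow$ with fibrant target.
\end{thm}

\begin{proof}
Conditions (1) and (3) are invariant under q-equivalences. We may therefore replace $f$ by $Qf$, drop the letter $Q$, and use $\P^\pm$ in place of $\hop^\pm$.

$(1)\Rightarrow(2)$. By (F3) and Proposition~\ref{profile}, $\map(\Lambda Y,\langle D\rangle)\to\map(\Lambda X,\langle D\rangle)$ is bijective on $\pi_0$ for every profile $D$. By the Yoneda lemma, $\Lambda f$ is invertible in the category of the flows $\langle D\rangle$ and of the simplicial homotopy classes of maps. Homotopic maps agree on states and are homotopic on paths. So $\Lambda f$ is a q-equivalence.

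$(2)\Rightarrow(3)$. The initial and final states of $\Lambda X$ are those of $X$, and its set of inner states is $M(X)$. For $\alpha$ initial, $\P^-_\alpha X$ is the space of paths of $\Lambda X$ from $\alpha$ to an inner state, and symmetrically for final states. A q-equivalence preserves all these data.

$(3)\Rightarrow(1)$. By Proposition~\ref{localflow}, every local flow is q-equivalent to some $\langle D\rangle$. By Proposition~\ref{profile}, $\map(X,\langle D\rangle)$ is a sum, indexed by the pairs $(\sigma,\mu)$, of products of mapping spaces out of the fibres of $B^\pm(X)\to S(X)\times M(X)$. These fibres are q-cofibrant spaces since $\P^\pm$ is a left Quillen functor. By (3), $f$ induces a bijection on the indices and weak homotopy equivalences on the fibres. So $\map(Y,\langle D\rangle)\to\map(X,\langle D\rangle)$ is a weak equivalence.

Finally, let $X\to X'$ be a trivial cofibration of $\mathbf L\Flow$ with $X'$ local. The maps $\Lambda X\to\Lambda X'\leftarrow X'$ are q-equivalences by the proof of $(1)\Rightarrow(2)$ and by Proposition~\ref{localflow}. The last assertion follows by the $2$-out-of-$3$ property.
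\end{proof}

\begin{rem}
Let $U$ be a nonempty CW-complex. Attach to $\glob(U)$ one directed segment before and one after. By Theorem~\ref{bousfield}, the resulting flow is equivalent to the directed segment in $\mathbf L\Flow$, whatever $U$ is. In $\EFlow$, it remembers the homology of $U$.

Now let $U$ be acyclic and not contractible. The map $\glob(U)\to[1]$ preserves the three invariants, since $\|\glob(U)\|$ is the suspension of $U$. It is not a weak equivalence of $\mathbf L\Flow$ by Theorem~\ref{bousfield}. The functor from $\Flow$ to the $\infty$-category of $\mathbf L\Flow$ is a directed invariant, so this map is not a weak equivalence of $\EFlow$ either. Theorem~\ref{whitehead} is therefore false without a connectivity hypothesis.
\end{rem}

\end{document}
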